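\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hp}{\mathbb H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{Zeros of Eisenstein series for reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garthwaite, Long, Swisher and Treneer showed that at least $90\%$ of
the zeros of certain odd weight Eisenstein series on $\G(2)$ lie on
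one side of an ideal triangle. We replace this triangle by an
arbitrary hyperbolic reflection polygon of finite area with a cusp,
and prove that all zeros of the Eisenstein series lie on the lower
boundary of the polygon. This holds in every integer weight $k\ge3$
and for every unitary character for which the series is defined. A
special case is a conjecture of Shigezumi. We also prove the converse:
no other Eisenstein series attached to a cusp keeps its zeros on a
fixed locally finite family of geodesics as the weight grows.
\end{abstract}

\maketitle

\section{Introduction}

The valence formula tells us how many zeros a modular form has, but
not where they are in the upper half-plane $\hp$. For Eisenstein
series the answer can be very rigid. In \cite{RSD}, F.K.C. Rankin and
H.P.F. Swinnerton-Dyer prove that the zeros of the Eisenstein series
for $\SL_2(\Z)$ in the standard fundamental domain all lie on the unit
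circle. On that circle the series is essentially a cosine plus a small
error, and so it changes sign as often as the valence formula allows.

There have been many attempts to carry this over to other groups.
Miezaki, Nozaki and Shigezumi do so for the Fricke groups $\G_0^*(2)$
and $\G_0^*(3)$ \cite{MNS}. For $\G_0^*(5)$ and $\G_0^*(7)$, Shigezumi
places all but at most one zero on the lower arcs of the fundamental
domain, and conjectures that there is no exception \cite{Sh57}. Hahn
shows for a class of genus zero groups that the Hauptmodul is real at
all but a bounded number of the zeros \cite{Hahn}. In \cite{Shlow},
Shigezumi conjectures that all zeros lie on the lower arcs whenever the
Hauptmodul is real on the boundary of the Ford domain. He checks this
numerically for groups of level at most $12$ and weights up to $500$.
For general congruence groups, Carrillo Santana, Cornelissen and
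Ringeling prove that the zeros of a spanning set of Eisenstein series
approach a finite configuration of geodesic segments as the weight
grows \cite{CCR}.

Our starting point is the work of Garthwaite, Long, Swisher and
Treneer \cite{GLST} on the odd weight series $G_{2m+1}(z)$ for $\G(2)$
generated by the Jacobi elliptic function $cn(u)$. Their main theorem
says that at least $90\%$ of the zeros of $G_{2m+1}(z)$ have
$\lambda$-values in $(-\infty,0]$, where $\lambda$ is the modular
lambda function. They also ask what happens for groups with more
complicated fundamental domains or of higher genus. In this paper we
determine exactly which groups and characters have the property found
by Rankin and Swinnerton-Dyer.\medskip

Throughout, $\G\subset\SL_2(\R)$ is a discrete group of finite covolume
which contains $-I$ and has a cusp at $\infty$, with stabilizer
$\G_\infty$. We let $\chi$ be a unitary character of $\G$, possibly of
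infinite order, which is trivial on the translations $\mat1x01\in\G$.
Call an integer $k\ge3$ \emph{admissible} if $\chi(-I)=(-1)^k$. For
such $k$ the series
\[
E_{k,\chi}(z):=\sum_{\gamma=\mat{*}{*}{c}{d}\in\G_\infty\backslash\G}
\overline{\chi(\gamma)}\,(cz+d)^{-k}
\]
converges absolutely. It equals $1$ at $\infty$ and vanishes at the
cusps not equivalent to $\infty$.

By a \emph{Coxeter polygon} we mean a closed convex polygon $P$ of
finite hyperbolic area, with a vertex at $\infty$, all of whose angles
have the form $\pi/p$ with $p\in\{2,3,\dots,\infty\}$. Ideal vertices
count as points of $P$. Two sides of $P$ are vertical, and we call the
union of the other sides the \emph{floor} of $P$. Let
$\G_P\subset\SL_2(\R)$ be the group of matrices which act as products
of an even number of reflections in the sides of $P$. These groups
include $\SL_2(\Z)$, $\G(2)$, the four Fricke groups above, all
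triangle groups with a cusp, and continuous families of nonarithmetic
groups.

In Section \ref{sec:2} we join $E_{k,\chi}$ to the complex conjugate of
$E_{k,\overline\chi}$ by a chain of non-holomorphic Eisenstein series.
In Section \ref{sec:3} we use this chain to prove our main result. To
state it, let $\ord_v$ denote the order of vanishing at $v$, measured
in a local parameter of the compactified quotient. The transformation
law determines $\ord_vE_{k,\chi}$ modulo $1$. Let $\mu_v$ be the
representative of this class in $[0,1)$ if $v\in\hp$, and in $(0,1]$ if
$v$ is a cusp on the floor. Thus $\mu_v$ is the order of the trivial
zero at $v$, and $\mu_v=0$ unless $v$ is a vertex.

\begin{theorem}\label{thm:main}
Let $\G=\G_P$ for a Coxeter polygon $P$, and let $k\ge3$ be admissible.
Then every zero of $E_{k,\chi}(z)$ is $\G$-equivalent to a point on the
floor of $P$. At every point $v$ of the floor we have
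$\ord_vE_{k,\chi}\le\mu_v+1$, and at its two ends we have
$\ord_vE_{k,\chi}=\mu_v$. In particular, all non-elliptic zeros in
$\hp$ are simple.
\end{theorem}

For $\G(2)$ there is a circle of characters in each weight. Given
$k\ge3$ and $0<\alpha\le1$, define $\chi$ by $\chi(-I)=(-1)^k$,
$\chi\mat1201=1$ and $\chi\mat10{-2}1=e^{2\pi i\alpha}$, and put
$G_{k,\alpha}:=E_{k,\chi}|_k\mat1{-1}10$. The series $G_{2m+1}$ of
\cite{GLST} is $G_{2m+1,1}$.

\begin{cor}\label{cor:level2}
The series $G_{k,\alpha}(z)$ has exactly $\lceil k/2-\alpha\rceil-1$
zeros in $\G(2)\backslash\hp$. All of them are simple and have
$\lambda$-values in $(-\infty,0)$.
\end{cor}

We also show in Section \ref{sec:3} that Theorem \ref{thm:main}
accounts for every case in which the zeros stay on fixed geodesics.

\begin{theorem}\label{thm:converse}
For any $\G$ and $\chi$ as above, the following are equivalent.
\begin{enumerate}
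\item[(a)] Some locally finite family of geodesics in $\hp$ contains
the zeros of $E_{k,\chi}$ for all admissible $k$.
\item[(b)] Some locally finite family of geodesics in $\hp$ contains
the zeros of $E_{k,\chi}$ for infinitely many admissible $k$.
\item[(c)] There is a Coxeter polygon $P$ such that $\G\subset\G_P$ and
$\G_P=(\G_P)_\infty\G$, and $\chi$ extends to a unitary character of
$\G_P$ which is trivial on translations.
\end{enumerate}
In case \textup{(c)}, the series $E_{k,\chi}$ is the Eisenstein series
of $\G_P$ with the extended character.
\end{theorem}

In Section \ref{sec:4} we deduce Corollary \ref{cor:level2} and the
conjectures of Shigezumi mentioned above. We also show that $\G_0(N)$,
with the trivial character, satisfies (a) exactly when $N=2^a3^b$. So
the property holds for groups of arbitrarily large genus, and it fails
for some groups of genus zero.

As in \cite{RSD}, we find enough zeros on the boundary to exhaust the
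valence formula. However, the proof of Theorem \ref{thm:main} does not
compare the series with a main term, which is the step that loses zeros
near the vertices in \cite{GLST} and \cite{Sh57}. Instead we count sign
changes in the chain, as in the Budan--Fourier theorem. The use of this
count for tridiagonal differential systems is due to Schwarz
\cite{Schwarz} and Smillie \cite{Smillie}. The differential equations
of the chain come from the Maass operators, and for $\SL_2(\Z)$ the
chain is studied by Brown \cite{Brown}. The chain closes up only when
$k$ is an integer, and we make no claim about other real weights.

\section{Reflection groups and their Eisenstein series}\label{sec:2}

We write $e(x)=e^{2\pi ix}$ and $(f|_kg)(z)=(cz+d)^{-k}f(gz)$ for
$g=\mat abcd\in\SL_2(\R)$. A real matrix of determinant $-1$ acts on
$\hp$ by $z\mapsto(a\bar z+b)/(c\bar z+d)$. Set
\[
J=\mat{-1}001,\quad T_x=\mat1x01,\quad
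a_t=\mat{e^{t/2}}00{e^{-t/2}},\quad
r_\theta=\mat{\cos(\theta/2)}{\sin(\theta/2)}{-\sin(\theta/2)}{\cos(\theta/2)}.
\]
Then $r_\theta$ is the rotation about $i$ through the angle $\theta$.
Every oriented geodesic can be written as $t\mapsto ga_ti$, and the
reflection in it is $gJg^{-1}$.

\subsection{Coxeter polygons}

We recall some standard facts (see \cite{VS}). The reflections in the
sides of a Coxeter polygon $P$ generate a discrete group. Each orbit of
this group, in $\hp$ or among the cusps, meets $P$ exactly once. The
stabilizer of a point of $P$ is generated by the reflections in the
sides through that point. Conversely, every discrete group of finite
covolume which is generated by reflections and has a cusp at $\infty$
comes from a Coxeter polygon.

For $v\in\partial P$ let $\pi/p_v$ be the angle of $P$ at $v$, so that
$p_v=1$ if $v$ is not a vertex. Let $f\ne0$ be a modular form of weight
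$w$ on $\G_P$ with a unitary character. If $v\in\hp$, then $\ord_vf$ is
the usual order of vanishing divided by $p_v$. If $v=g\infty$ is a cusp
whose stabilizer is generated by $-I$ and $gT_1g^{-1}$, then $\ord_vf$
is the least $m$ for which $e(mz)$ occurs in the expansion of $f|_wg$.
Since $\G_P$ has covolume $2\area(P)$, the valence formula reads
\begin{equation}\label{eq:valence}
\sum_v\ord_vf=\frac{w\,\area(P)}{2\pi},
\end{equation}
where $v$ runs over the $\G_P$-orbits of points and cusps.

\subsection{A chain of non-holomorphic Eisenstein series}

For $g=\mat abcd\in\SL_2(\R)$ put $\zeta(g)=ci+d$. For each integer
$0\le j\le k$ define
\[
U_j(g):=\sum_{\gamma\in\G_\infty\backslash\G}\overline{\chi(\gamma)}\;
\zeta(\gamma g)^{j-k}\;\overline{\zeta(\gamma g)}^{\,-j}.
\]
The absolute values of the terms do not depend on $j$, and the two ends
of the chain are
\begin{equation}\label{eq:ends}
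U_0(g)=(E_{k,\chi}|_kg)(i),\qquad
U_k(g)=\overline{(E_{k,\overline\chi}|_kg)(i)}.
\end{equation}
Since $\zeta(gr_\theta)=e^{-i\theta/2}\zeta(g)$, we have
\begin{equation}\label{eq:equiv}
U_j(\gamma gr_\theta)=\chi(\gamma)\,e^{i(k/2-j)\theta}\,U_j(g)
\qquad(\gamma\in\G).
\end{equation}

\begin{lemma}\label{lem:ode}
The functions $u_j(t)=U_j(ga_t)$ are real analytic, and
\begin{equation}\label{eq:ode}
2u_j'=(k-j)\,u_{j-1}+j\,u_{j+1}\qquad(0<j<k).
\end{equation}
\end{lemma}

\begin{proof}
Each term of $u_j$ is a constant times $\zeta_+^{j-k}\zeta_-^{-j}$,
where $\zeta_\pm=\pm ice^{t/2}+de^{-t/2}$ and $(c,d)$ is the bottom row
of $\gamma g$. The series converges locally uniformly for complex $t$
with $|\im t|<\pi/2$. Now differentiate termwise, using
$2\zeta_\pm'=-\zeta_\mp$.
\end{proof}

\begin{lemma}\label{lem:real}
Let $\G=\G_P$, and suppose that the geodesic $t\mapsto ga_ti$ contains
a side of $P$. Then there is a constant $\varepsilon$ with
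$|\varepsilon|=1$ such that $\varepsilon U_j(ga_t)$ is real for all $j$
and $t$.
\end{lemma}

\begin{proof}
After conjugating by a translation, we may assume that $J$ is the
reflection in a vertical side of $P$. Then $\G$ is generated by $-I$
and the matrices $J\sigma$, where $\sigma$ runs over the reflections in
the sides. Conjugation by $J$ inverts each of these generators. Hence
$\chi(J\gamma J)=\overline{\chi(\gamma)}$ for all $\gamma\in\G$. Since
$\zeta(JhJ)=\overline{\zeta(h)}$, replacing $\gamma$ by $J\gamma J$ in
the sum gives $U_j(JhJ)=\overline{U_j(h)}$ for every $h\in\SL_2(\R)$.

Now take $\sigma=gJg^{-1}$. Then $J(ga_t)J=(J\sigma)ga_t$, and so
$\overline{U_j(ga_t)}=\chi(J\sigma)U_j(ga_t)$. Any $\varepsilon$ with
$\varepsilon^2=\chi(J\sigma)$ will do.
\end{proof}

\section{Locating the zeros of $E_{k,\chi}(z)$}\label{sec:3}

Until Section \ref{sec:converse} we assume that $\G=\G_P$.

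\subsection{Counting sign changes}

For a real vector $u=(u_0,\dots,u_k)$, let $V(u)$ be the number of sign
changes which remain after the zero entries are deleted. Call $u$
\emph{regular} if $u_0u_k\ne0$, and if $u_{j-1}u_{j+1}<0$ whenever
$u_j=0$. The regular vectors form an open set on which $V$ is locally
constant. If $u^*_j:=(-1)^ju_j$, then
\begin{equation}\label{eq:flip}
V(u)+V(u^*)=k\qquad\text{for regular }u.
\end{equation}

Lemma \ref{lem:real} attaches to each point $ga_ti$ of an oriented side
of $P$ the real vector
\[
u(t)=\bigl(\varepsilon U_0(ga_t),\dots,\varepsilon U_k(ga_t)\bigr).
\]
It is well defined up to an overall sign, and it satisfies
\eqref{eq:ode} for all $t\in\R$. By \eqref{eq:equiv} with $\theta=\pi$,
reversing the orientation replaces $u$ by $\pm u^*$. We call the point
regular if its vector is regular.

\begin{lemma}\label{lem:signs}
\textup{(i)} The values of $t$ for which $u(t)$ is not regular have no
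limit point in $\R$.

\textup{(ii)} Let $0\le j_1<j_2\le k$, and suppose that $u_j(0)=0$ for
$j_1<j<j_2$. Then $V(u_{j_1}(t),\dots,u_{j_2}(t))\le1$ for all small
$t>0$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:ends}, neither $u_0$ nor $u_k$ is identically zero. If
$u_j$ is identically zero, then \eqref{eq:ode} gives
$(k-j)u_{j-1}=-ju_{j+1}$. Here $u_{j-1}$ is not identically zero, since
otherwise \eqref{eq:ode} would give $u_{j-2}\equiv\dots\equiv
u_0\equiv0$. So $u(t)$ is regular except at the zeros of those entries
which do not vanish identically, and these entries are analytic.

(ii) By analyticity, each $u_j$ is positive, negative or zero
throughout some interval $(0,t_0)$. Suppose that there are two sign
changes. After replacing $u$ by $-u$ if necessary, we find
$j_1\le l_1<l_2\le j_2$ such that, on $(0,t_0)$, the entries $u_{l_1}$
and $u_{l_2}$ are negative, while the entries between them are
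nonnegative and have a positive sum $Y$. Adding the equations
\eqref{eq:ode} for $l_1<j<l_2$ gives $Y'\le kY$. Since $Y(0)=0$, this
forces $Y\le0$, a contradiction.
\end{proof}

The next proposition bounds the number of sign changes near a point in
terms of the orders of vanishing at that point. We interpret $k/p_v$ as
$0$ at a cusp.

\begin{proposition}\label{prop:local}
Let $v$ be a point of the floor, and orient the two arcs of
$\partial P$ at $v$ away from $v$. All points of these arcs which are
close enough to $v$, other than $v$ itself, are regular. Let $V_1$ and
$V_2$ be the values of $V$ there. Then there are positive integers
$n_1,\dots,n_s$ such that
\begin{gather}
n_1+\dots+n_s=\frac k{p_v}+\ord_vE_{k,\chi}+\ord_vE_{k,\overline\chi},
\label{eq:A}\\
\max(V_1,V_2)\le s,\qquad V_1+V_2\le\sum_{l=1}^s\min(n_l,2),
\label{eq:B}\\
\ord_vE_{k,\chi}\le\mu_v+n_1-1.\label{eq:C}
\end{gather}
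\end{proposition}

In both cases of the proof we obtain \eqref{eq:B} from the following
statement.
\begin{itemize}
\item[($*$)] On each of the two arcs, $V$ is the number of sign changes
in a sequence of $s+1$ nonzero real numbers $x_0,\dots,x_s$. On passing
from one arc to the other, the sign of $x_{l-1}/x_l$ is multiplied by
$(-1)^{n_l}$.
\end{itemize}
Indeed, by ($*$) the pair $x_{l-1},x_l$ contributes at most $1$ to each
of $V_1$ and $V_2$, and it contributes exactly $1$ to $V_1+V_2$ when
$n_l$ is odd.

\subsection{The case when $v\in\hp$}

Write $p=p_v\ge1$. Choose $g$ so that the two arcs are
$t\mapsto gr_\theta a_ti$, $t\ge0$, with $\theta=0$ and $\theta=\pi/p$.
Regularity for small $t>0$ follows from Lemma \ref{lem:signs}(i). Let
$\nu$ and $\nu'$ be the usual orders of vanishing of $E_{k,\chi}$ and
$E_{k,\overline\chi}$ at $v$. Let
\[
0=j_0<j_1<\dots<j_s=k
\]
list $0$, $k$, and all $j$ with $U_j(g)\ne0$. Put $m_0=-\nu$,
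$m_s=k+\nu'$, and $m_l=j_l$ for $0<l<s$. We claim that there are
constants $C_l\ne0$ such that, for every $\theta$,
\begin{equation}\label{eq:lead}
U_{j_l}(gr_\theta a_t)=t^{|m_l-j_l|}
\left(C_l\,e^{i(k/2-m_l)\theta}+O(t)\right)\qquad(t\to0).
\end{equation}
For $0<l<s$ this follows from \eqref{eq:equiv}. For $l=0$ we have
\[
U_0(gr_\theta a_t)=\zeta(r_\theta a_t)^{-k}\,
(E_{k,\chi}|_kg)(r_\theta a_ti),
\]
where $\zeta(r_\theta a_t)=e^{-i\theta/2}+O(t)$ and
$r_\theta a_ti=i+ie^{i\theta}t+O(t^2)$. The Taylor expansion of
$E_{k,\chi}|_kg$ at $i$ now gives \eqref{eq:lead}. The case $l=s$ is
the complex conjugate of the same computation for $\overline\chi$.

The rotation $\gamma=gr_{2\pi/p}g^{-1}$ lies in $\G$, so increasing
$\theta$ by $2\pi/p$ multiplies the left side of \eqref{eq:lead} by
$\chi(\gamma)$. This factor does not depend on $l$. Hence the $m_l$ are
all congruent modulo $p$, and
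\[
n_l:=(m_l-m_{l-1})/p
\]
is a positive integer. The sum of the $n_l$ is $(k+\nu+\nu')/p$, which
is \eqref{eq:A}. Since $m_1>0$ we have $\nu/p<n_1$, which gives
\eqref{eq:C}.

On either arc, the entries $u_{j_l}(t)$ are nonzero for small $t>0$,
and all other entries vanish at $t=0$. By Lemma \ref{lem:signs}(ii)
there is at most one sign change from $u_{j_{l-1}}$ to $u_{j_l}$.
Therefore $V(u)=V(u_{j_0},\dots,u_{j_s})$. By \eqref{eq:lead}, the sign
of $u_{j_{l-1}}/u_{j_l}$ is that of the real number
$(C_{l-1}/C_l)e^{in_lp\theta}$. Taking $\theta=0$ and $\theta=\pi/p$
proves ($*$).

\subsection{The case when $v$ is a cusp}

Choose $g$ with $g\infty=v$ so that the two sides at $v$ lie on the
images of the lines $\re z=0$ and $\re z=1/2$. The stabilizer of $v$ is
generated by $-I$ and $\tau=gT_1g^{-1}$. Write $\chi(\tau)=e(\alpha)$.
The matrix $h=gT_xa_{\log y}r_\pi$ represents the point $g(x+iy)$ with
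the orientation away from $v$.

Since $v$ is not equivalent to $\infty$, the bottom row of each
$\gamma g$ has the form $(c,-c\rho)$ with $c\ne0$. By \eqref{eq:equiv},
\begin{equation}\label{eq:cuspsum}
U_j(h)=y^{k/2}\sum_{\gamma\in\G_\infty\backslash\G}
\overline{\chi(\gamma)}\,c^{-k}
\bigl(y-i(x-\rho)\bigr)^{j-k}\bigl(y+i(x-\rho)\bigr)^{-j}.
\end{equation}
Euler's integral for the gamma function, applied to each factor, gives
\[
(y-ix)^{j-k}(y+ix)^{-j}=(2\pi)^k\int_\R w_j(m,y)\,e(mx)\,dm.
\]
Here $w_j(-m,y)=w_{k-j}(m,y)$, and for $m\ge0$ we have $w_k(m,y)=0$,
$w_0(m,y)=m^{k-1}e^{-2\pi my}/(k-1)!$, and
\[
w_j(m,y)=\int_0^\infty
\frac{(m+t)^{k-j-1}\,t^{j-1}}{(k-j-1)!\,(j-1)!}\,e^{-2\pi(m+2t)y}\,dt
\qquad(0<j<k).
\]
Replacing $\gamma$ by $\gamma\tau$ in \eqref{eq:cuspsum} replaces
$\rho$ by $\rho-1$ and multiplies the coefficient by $e(-\alpha)$.
Poisson summation therefore yields
\begin{equation}\label{eq:fourier}
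U_j(h)=y^{k/2}\sum_{m\in\alpha+\Z}C_m\,w_j(m,y)\,e(mx),
\end{equation}
where
\[
C_m=(2\pi)^k\sum_{\gamma\in\G_\infty\backslash\G/\langle\tau\rangle}
\overline{\chi(\gamma)}\,c^{-k}e(-m\rho).
\]
The $C_m$ are bounded, and they do not depend on $j$. Put $C_0=0$ if
$\alpha\notin\Z$.

Let $\kappa=\ord_vE_{k,\chi}$ and $\kappa'=\ord_vE_{k,\overline\chi}$.
By \eqref{eq:ends}, $\kappa$ is the least positive $m$ with $C_m\ne0$,
and $-\kappa'$ is the greatest negative one. Fix $x\in\{0,1/2\}$, take
$\varepsilon$ from Lemma \ref{lem:real}, and set
$c_m=\varepsilon C_me(mx)$. The cases $j=0$ and $j=k$ of
\eqref{eq:fourier} show that $c_m$ is real for $m\ne0$. The case $j=1$
then shows that $c_0$ is real.

We now let $y\to\infty$. For $y\ge1$ we have
$0\le w_j(m,y)\ll(1+|m|)^ke^{-2\pi|m|y}$. For fixed $m>0$,
\[
w_j(m,y)\asymp y^{-j}e^{-2\pi my}\quad(0\le j<k),\qquad
w_j(0,y)\asymp y^{1-k}\quad(0<j<k).
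\]
It follows that
\[
y^{-k/2}u_j=(1+o(1))\,c_\kappa w_j(\kappa,y)+c_0w_j(0,y)
+(1+o(1))\,c_{-\kappa'}w_j(-\kappa',y).
\]
For large $y$, the entry $u_0$ has the sign of $c_\kappa$, and $u_k$
has the sign of $c_{-\kappa'}$.

Suppose first that $C_0\ne0$. Then $\kappa$ and $\kappa'$ are integers,
and $u_1,\dots,u_{k-1}$ all have the sign of $c_0$ for large $y$. So
$u$ is regular and $V(u)=V(c_\kappa,c_0,c_{-\kappa'})$. We take $s=2$,
$n_1=\kappa$ and $n_2=\kappa'$.

Suppose next that $C_0=0$. If $c_\kappa$ and $c_{-\kappa'}$ have the
same sign, then every $u_j$ has that sign for large $y$. If not, we use
\[
w_j(\kappa,y)/w_j(-\kappa',y)\asymp y^{k-2j}e^{2\pi(\kappa'-\kappa)y}
\qquad(0<j<k).
\]
This shows that $u$ consists of a run of entries with the sign of
$c_\kappa$, followed by a run with the sign of $c_{-\kappa'}$. Between
the runs there is at most one undetermined entry, namely $u_{k/2}$ when
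$\kappa=\kappa'$ and $k$ is even. Either way $u$ is regular and
$V(u)=V(c_\kappa,c_{-\kappa'})$. We take $s=1$ and
$n_1=\kappa+\kappa'$.

In both cases \eqref{eq:A} is clear, and \eqref{eq:C} follows from
$\kappa\le n_1$ and $\mu_v>0$. Finally, changing $x$ from $0$ to $1/2$
multiplies $c_m/c_{m'}$ by $(-1)^{m-m'}$. This proves ($*$) and
completes the proof of Proposition \ref{prop:local}.

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:local} and compactness, only finitely many
points of the floor are not regular. List these points and the vertices
of the floor, in order, as $v_0,\dots,v_M$. They cut the floor into $M$
open arcs, and $V$ is constant on each arc once an orientation is
chosen.

For $v\in\{v_0,\dots,v_M\}$, let $S(v)$ be the sum of the values of $V$
on the arcs of the floor adjacent to $v$, each oriented away from $v$.
There is one such arc at $v_0$ and at $v_M$, and there are two at the
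other points. Every arc is counted once with each orientation, so
\eqref{eq:flip} gives
\[
\sum_{l=0}^MS(v_l)=kM.
\]
Let $f=E_{k,\chi}E_{k,\overline\chi}$, a nonzero modular form of weight
$2k$ with trivial character. By \eqref{eq:A} and \eqref{eq:B},
\begin{equation}\label{eq:S}
S(v)\le n_1+\dots+n_s=\frac k{p_v}+\ord_vf.
\end{equation}
Regard $P$ as a polygon with the $M+2$ vertices
$v_0,\dots,v_M,\infty$. Summing \eqref{eq:S} and using the
Gauss--Bonnet formula, we obtain
\[
\sum_{l=0}^M\ord_{v_l}f\ \ge\ k\Bigl(M-\sum_{l=0}^M\frac1{p_{v_l}}\Bigr)
=\frac{k\,\area(P)}{\pi}.
\]
The points $v_l$ are pairwise inequivalent, and by \eqref{eq:valence}
the right side is the total number of zeros of $f$. Hence every zero of
$f$, and in particular every zero of $E_{k,\chi}$, is equivalent to one
of the $v_l$.

Moreover, equality must hold in \eqref{eq:S} at each $v_l$. By
\eqref{eq:B} this forces $n_1\le2$. At the two ends we have
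$S(v)\le s$, so equality forces $n_1=1$. The remaining assertions of
the theorem now follow from \eqref{eq:C}. \qed

\subsection{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

If (c) holds, then the natural map
$\G_\infty\backslash\G\to(\G_P)_\infty\backslash\G_P$ is a bijection,
so the two Eisenstein series coincide. By Theorem \ref{thm:main} their
zeros lie on the mirrors of a discrete reflection group, which form a
locally finite family. Thus (c) implies (a), and clearly (a) implies
(b). From now on we assume (b), and we let $k$ run through the weights
given there.

Let $\mathcal R$ be the set of bottom rows of elements of $\G$. It is a
closed discrete subset of $\R^2$, and two of its elements are
proportional only if they agree up to sign. Define $\psi:\R^2\to\C$ by
$\psi((0,1)\gamma)=\overline{\chi(\gamma)}$ for $\gamma\in\G$, and by
$\psi=0$ outside $\mathcal R$. For $\xi=(c,d)$ write $\xi(z)=cz+d$, so
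that
\[
E_{k,\chi}(z)=\frac12\sum_{\xi}\psi(\xi)\,\xi(z)^{-k}.
\]
The sets
\[
F_\xi=\{z\in\hp:|\xi(z)|\le|\eta(z)|\text{ for all }\eta\in\mathcal R\},
\qquad\xi\in\mathcal R/\{\pm1\},
\]
form a locally finite tiling of $\hp$. They are the $\G$-translates of
the Ford region $F=F_{(0,1)}$. Zeros accumulate where two terms of the
series dominate, as in \cite{CCR}, and so along the sides of $F$. We
show that they can lie exactly on a side only if the whole series is
symmetric about it.

\begin{lemma}\label{lem:mirror}
Assume \textup{(b)}, and let $\sigma$ be the reflection in a side of
$F$. Then there is a constant $\omega$ with $|\omega|=1$ such that
$\psi(\xi\sigma)=\omega\overline{\psi(\xi)}$ for all $\xi$. In
particular, $\mathcal R\sigma=\mathcal R$.
\end{lemma}

\begin{proof}
Write $\sigma=gJg^{-1}$ with $g\in\SL_2(\R)$. Put
$\psi_g(\xi)=\psi(\xi g^{-1})$ and $\xi^*=\xi J=(-c,d)$, and let
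\[
f_k(z):=(E_{k,\chi}|_kg)(z)=\frac12\sum_\xi\psi_g(\xi)\,\xi(z)^{-k}.
\]
Choose $z_0=iy_0$ so that $gz_0$ lies on the given side. By avoiding
countably many values of $y_0$, we can arrange two things. First, on
$\mathcal Rg$ the number $|\xi(z_0)|^2=c^2y_0^2+d^2$ determines
$(c^2,d^2)$. Second, $gz_0$ lies on no geodesic of the family in (b),
except possibly the one containing the side. Then there is a disc
$\Delta$ about $z_0$ in which all zeros of all the $f_k$ are purely
imaginary.

Since $gz_0\in\partial F$, the minimum of $|\xi(z_0)|$ on $\mathcal Rg$
is attained by two non-proportional vectors. It is therefore attained
exactly at four vectors $\pm\xi_0,\pm\xi_0^*$, where $\xi_0=(c_0,d_0)$
and $c_0d_0\ne0$. Put
\[
\omega=\psi_g(\xi_0)\psi_g(\xi_0^*),\qquad
\delta(\xi)=\psi_g(\xi)-\omega\overline{\psi_g(\xi^*)}.
\]
Then $\delta(\xi^*)=-\omega\overline{\delta(\xi)}$, and $\delta$
vanishes at $\pm\xi_0$ and $\pm\xi_0^*$. The lemma asserts that
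$\delta$ is identically zero. Note that
\[
D_k(z):=f_k(z)-\omega\overline{f_k(-\bar z)}
=\frac12\sum_\xi\delta(\xi)\,\xi(z)^{-k}
\]
vanishes at every zero of $f_k$ in $\Delta$.

Suppose that $\delta$ is not identically zero. The minimum of
$|\xi(z_0)|$ on the support of $\delta$ is then attained exactly at
$\pm\xi_1,\pm\xi_1^*$, for some $\xi_1=(c_1,d_1)\in\mathcal Rg$. Let
$\phi_l(z)=\xi_l(z)/\xi_l^*(z)$ for $l=0,1$. After shrinking $\Delta$,
we have
\begin{align*}
\xi_0(z)^kf_k(z)&=A_0+B_0\,\phi_0(z)^k+o(1),\\
\xi_1(z)^kD_k(z)&=A_1+B_1\,\phi_1(z)^k+o(1),
\end{align*}
uniformly on $\Delta$ as $k\to\infty$. Here $A_0$, $B_0$ and $A_1$ are
nonzero constants, and the constant $B_1$ is zero exactly when
$c_1d_1=0$.

Fix a purely imaginary $z_1\in\Delta$. Then $|\phi_l(z_1)|=1$, so along
a subsequence $\phi_l(z_1)^k\to\omega_l$ with $|\omega_l|=1$. Put
$z=z_1+w/k$. The two expressions above converge, locally uniformly in
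$w\in\C$, to
\[
A_l+B_l\,\omega_l\,e^{\beta_lw},\qquad\text{where}\quad
\beta_l=\frac{\phi_l'(z_1)}{\phi_l(z_1)}
=\frac{2c_ld_l}{d_l^2-c_l^2z_1^2}.
\]
The zeros of the first limit form a coset of $(2\pi i/\beta_0)\Z$. By
Hurwitz's theorem each of them is a limit of zeros of $f_k(z_1+w/k)$,
and hence is a zero of the second limit. Therefore $B_1\ne0$ and
$\beta_1/\beta_0\in\Z$.

This holds for all $z_1$ in an interval, so $\beta_1/\beta_0$ is a
nonzero constant as a function of $z_1$. Comparing poles gives
$d_1/c_1=\pm d_0/c_0$. Thus $\xi_1$ is proportional to $\xi_0$ or to
$\xi_0^*$. All three vectors lie in $\mathcal Rg$, so
$\xi_1\in\{\pm\xi_0,\pm\xi_0^*\}$. This contradicts
$\delta(\xi_1)\ne0$.
\end{proof}

Now let $W$ be the group of real matrices $g$ of determinant $\pm1$ for
which there is a constant $\omega(g)$ of modulus $1$ such that, for all
$\xi$,
\[
\psi(\xi g)=
\begin{cases}
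\omega(g)\,\psi(\xi)&\text{if }\det g=1,\\
\omega(g)\,\overline{\psi(\xi)}&\text{if }\det g=-1.
\end{cases}
\]
This group preserves $\mathcal R$, so it is discrete and permutes the
tiles $F_\xi$. It contains $\G$, so it has finite covolume and a cusp
at $\infty$.

We claim that $W$ acts on $\hp$ as a group generated by reflections. By
Lemma \ref{lem:mirror} it contains the reflection $\sigma$ in each side
of $F$, and $\sigma F$ is the tile across that side. Hence these
reflections generate a subgroup which is transitive on the tiles. The
stabilizer of $F$ consists of the elements with bottom row $\pm(0,1)$,
which act as translations or as reflections in vertical lines. It
contains at least one reflection, namely $\sigma\gamma^{-1}$, where
$\gamma\in\G$ has the same bottom row as $\sigma$. So the stabilizer is
also generated by reflections, and the claim follows.

Consequently $W\cap\SL_2(\R)=\G_P$ for a Coxeter polygon $P$. The
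bottom rows of $\G_P$ lie in $\mathcal R$, which means that
$\G_P=(\G_P)_\infty\G$. Finally,
$g\mapsto\overline{\omega(g)}=\overline{\psi((0,1)g)}$ is a unitary
character of $\G_P$ which extends $\chi$ and is trivial on
translations. This proves (c). \qed

\section{Zeros of Eisenstein series for particular groups}\label{sec:4}

We first return to level $2$.

\begin{proof}[Proof of Corollary \ref{cor:level2}]
We have $\G(2)=\G_P$, where $P$ is the ideal triangle with vertices
$0,1,\infty$. Its area is $\pi$, and its floor is the semicircle
$|2z-1|=1$. By Theorem \ref{thm:main}, the zeros of $E_{k,\chi}$ in
$\hp$ are simple and are equivalent to points of this semicircle. The
orders at the two ends are $\mu_0=\alpha$ and $\mu_1\in(0,1]$. By
\eqref{eq:valence}, the number of zeros in $\G(2)\backslash\hp$ is the
integer $k/2-\alpha-\mu_1$, which equals $\lceil k/2-\alpha\rceil-1$.
The matrix $\mat1{-1}10$ normalizes $\G(2)$ and maps the line
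$\re z=1$ onto the semicircle. On this line $\lambda$ is negative.
\end{proof}

The following table gives further examples. In each row, $P$ is the
part of the strip $0\le\re z\le1/2$ above the listed circles. To verify
a row, one checks that the products of two side reflections lie in the
group and that $2\area(P)$ is its covolume.
\[
\begin{array}{|l|l|l|}\hline
\G_P&\text{circles of the floor}&p_v\text{ at its vertices}\\\hline
\SL_2(\Z)&|z|=1&2,\ 3\\
\G_0(2)&|2z-1|=1&\infty,\ 2\\
\G_0(3)&|3z-1|=1&\infty,\ 3\\
\G_0(6)&|6z-1|=1,\ \ |12z-5|=1&\infty,\ \infty,\ \infty\\
\G_0^*(5)&5|z|^2=1,\ \ 5|2z-1|^2=1&2,\ 2,\ 2\\
\G_0^*(7)&7|z|^2=1,\ \ 7|2z-1|^2=1&2,\ 3,\ 2\\\hline
\end{array}
\]
For the last two rows, Theorem \ref{thm:main} proves Conjectures 1.1
and 1.2 of \cite{Sh57}.

We next prove the general conjecture \cite[Conjecture 1]{Shlow}. Let
$h$ be the width of the cusp $\infty$, and let
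$\mathcal F=F\cap\{|\re z|\le h/2\}$ be the Ford domain. Its lower arcs
are the set $\mathcal F\cap\partial F$. They include their endpoints,
as they must already for $\SL_2(\Z)$ in weight $4$. The conjecture is
the case $\chi=1$ of the following result.

\begin{cor}
Suppose that $\G$ has genus zero, and that a Hauptmodul
$X(z)=e(-z/h)+O(1)$ is real on $\partial\mathcal F$. Then for every
admissible $k$, all zeros of $E_{k,\chi}$ in $\mathcal F$ lie on the
lower arcs.
\end{cor}

\begin{proof}
The image of $\partial\mathcal F$ under $X$, including the cusps other
than $\infty$, is a half-line $(-\infty,x_0]$. So $X$ maps the interior
of $\mathcal F$ conformally onto $\C\setminus(-\infty,x_0]$. Since $X$
has period $h$ and is real on $\re z=h/2$, it is real on the imaginary
axis. The part of this axis inside $\mathcal F$ is therefore the
preimage of $(x_0,\infty)$. Hence $X$ maps the interior of
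$P:=\mathcal F\cap\{\re z\ge0\}$ conformally onto the upper or the
lower half-plane.

At a point of $\partial P\cap\hp$ where $X$ has local degree $p$, the
angle of $P$ must then be $\pi/p$. Thus $P$ is a Coxeter polygon. By
Schwarz reflection, $X\circ\sigma=\overline X$ for the reflection
$\sigma$ in any side of $P$. So $\G_P$ preserves $X$, which gives
$\G_P\subset\G$. As $X$ is injective on the union of the interiors of
$P$ and $JP$, we have $\G_P=\G$. Now apply Theorem \ref{thm:main}, and
note that a point of $\mathcal F$ which is equivalent to a point of
$\partial F$ itself lies on $\partial F$.
\end{proof}

Our last application concerns groups of arbitrary genus. It explains
the numerical observation in \cite{Shlow} that $\G_0(9)$ behaves like
the groups in the table, while $\G_0(5)$, $\G_0(7)$ and $\G_0(10)$ do
not.

\begin{cor}
Let $\G=\G_0(N)$ and $\chi=1$. The conditions of Theorem
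\ref{thm:converse} hold if and only if $N$ has no prime factor greater
than $3$.
\end{cor}

\begin{proof}
Here $\mathcal R$ consists of the coprime pairs $(c,d)$ with $N\mid c$.
Let $N_0$ be the product of the primes dividing $N$. Then the
Eisenstein series for $\G_0(N)$ is the one for $\G_0(N_0)$ evaluated at
$Nz/N_0$. If $N_0\mid6$, condition (a) follows from the table and
Theorem \ref{thm:main}.

Now suppose that a prime $\ell\ge5$ divides $N$. Choose $d$ and $d'$
prime to $N$ with $d\equiv2$ and $2d'\equiv-3\pmod\ell$. The circle
$|Nz-d|=1$ contains a side of $F$, because no circle $|\xi(z)|=1$ with
$\xi\in\mathcal R$ has a larger radius. The reflection in it is
$\sigma=\mat{d}{(1-d^2)/N}{N}{-d}$. We have $(N,d')\in\mathcal R$, but
both entries of
\[
(N,d')\,\sigma=\bigl(N(d+d'),\ 1-d^2-dd'\bigr)
\]
are divisible by $\ell$. So $\mathcal R\sigma\ne\mathcal R$, and (b)
fails by Lemma \ref{lem:mirror}.
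\end{proof}

\end{document}
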